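\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\Sph}{\operatorname{Sph}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{proof}[1][]{\par\noindent{\bf Proof#1: }}{\hfill$\blacksquare$\par}

\title{Bounded Second Eigenvalue, Bicliques and Sphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Bilu and Linial that an
$n/2$-regular graph with bounded second eigenvalue differs from $K_{n/2,n/2}$
in $o(n^2)$ edges (Theorem \ref{main}). The two sides are the neighbors and the
non-neighbors of an arbitrary vertex. One test vector shows that the pairs to be
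modified contain no large complete bipartite graph, and one double count shows
that they are therefore few. The same proof covers all smaller degrees
(Corollary \ref{finite}), and a further step brings the number of modifications
down to $O(n)$ (Theorem \ref{linear}).\\
We also give a short proof of their spectral lower bound on sphericity, which
removes its dependence on the diameter (Theorem \ref{sph}).
\end{abstract}

{\em Keywords:} Second Eigenvalue, Bipartite Graphs, Switching, Equiangular
Lines, Sphericity.

\section{Introduction}
The complete bipartite graph $K_{n/2,n/2}$ is $n/2$-regular, and its second
eigenvalue $\lambda_2$ is zero. Bilu and Linial (\cite{BL}, Theorem 5) proved
that it is essentially the only such example: an $n/2$-regular graph with
$\lambda_2=O(1)$ becomes $K_{n/2,n/2}$ after $o(n^2)$ edges are added or
deleted. Their proof uses Szemer\'edi's Regularity Lemma, an embedding lemma and
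the stability of Mantel's theorem. Our purpose is to prove this theorem with as
little machinery as possible.

Two other routes to it are now available. The shorter one goes through
equiangular lines. A graph as above defines unit vectors with inner products
$\pm\alpha$, where $\alpha$ is a constant, and the signs of such vectors can be
changed so that the negative inner products form a graph of bounded degree.
This comes from the work of Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS},
and was streamlined by Jiang, Tidor, Yao, Zhang and Zhao (\cite{JTYZZ},
Theorem 2.1). That proof finds a large independent set by Ramsey's theorem,
classifies the remaining vertices by their neighbors in it, and analyzes the
classes. Balla \cite{Balla} replaced Ramsey's theorem by an inequality obtained
from orthogonal projection in a space of matrices, which makes the degree bound
polynomial in $1/\alpha$ (see also \cite{BB}).
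The other route applies to all degrees. Zhang \cite{Zhang}, Jin, Milojevi\'c,
Tomon and Zhang \cite{JMTZ}, and Xu and Zhou \cite{XZ} (see also Yip \cite{Yip})
show that a regular graph with small $\lambda_2$ is close to a Tur\'an graph;
by \cite{XZ} it suffices that $\lambda_2=o(n^{1/4})$. These arguments rest on
recursive estimates for the spectrum, derived from entrywise products of
matrices. Both routes say more than we do when $\lambda_2$ grows with $n$.

In section \ref{bounded} we show that for bounded $\lambda_2$ none of these
tools is needed. We compare the graph with the complete bipartite graph
determined by the neighborhood of one vertex, and evaluate a quadratic form at
one vector. This shows that the difference of the two graphs contains no
$K_{s,s}$ for a constant $s$. The double count of K\H{o}v\'ari, S\'os and Tur\'an
\cite{KST} then completes the proof, all of which is in section \ref{proof}.
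The comparison itself is the switching of van Lint and Seidel \cite{vLS}, and
switching so as to isolate a vertex is standard; it is also the first step in
the degree bound of \cite{BB}. Our contribution is the observation that, after
this step, excluding one subgraph suffices.

Bilu and Linial were led to their theorem by a lower bound on the sphericity of
regular graphs (\cite{BL}, Theorem 4). In section \ref{sphericity}, which is
independent of the rest, we reprove that bound without semidefinite programming
and without reference to the diameter.

\section{Graphs with bounded $\lambda_2$}\label{bounded}

\subsection{Definitions}
Throughout, $G$ is a $d$-regular graph on a set $V$ of $n$ vertices, with
adjacency matrix $M$ and eigenvalues $d=\lambda_1\geq\dots\geq\lambda_n$.
We write $\Gamma(v)$ for the set of neighbors of $v$ in $G$, $e(H)$ for the
number of edges of a graph $H$, and $J$ for the matrix whose entries all equal
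one. In this section $\lambda>0$ is a constant, and asymptotic notation refers
to $n\to\infty$ with $\lambda$ fixed.

\begin{definition}
For $U\subseteq V$, let $K_U$ be the complete bipartite graph with sides $U$ and
$V\setminus U$. The {\em difference graph} $H_U$ has vertex set $V$ and edge set
$E(G)\bigtriangleup E(K_U)$.
\end{definition}
Thus $e(H_U)$ is the number of modifications that turn $G$ into $K_U$.

\subsection{Graphs of degree at most $n/2$}\label{proof}

\begin{theorem}\label{main}
Suppose that $d\leq n/2$ and $\lambda_2\leq\lambda$, and let
$s=\lfloor 2\lambda^2+\lambda\rfloor+1$. Then for every vertex $v$,
\[ e(H_{\Gamma(v)})\leq n^{2-1/s}+\tfrac12 sn=o(n^2). \]
In particular, an $n/2$-regular graph with bounded second eigenvalue differs
from a copy of $K_{n/2,n/2}$ in $o(n^2)$ edges.
\end{theorem}

We use two lemmas. The first carries the eigenvalue assumption over to the
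difference graph. The second is the bound of \cite{KST}, whose proof we recall.

\begin{lemma}\label{form}
Suppose that $d\leq n/2$ and $\lambda_2\leq\lambda$. For every $U\subseteq V$,
the adjacency matrix $A$ of $H_U$ satisfies
\begin{equation}\label{ineq}
x^tAx\leq\lambda\|x\|^2+\half\Big(\sum_i x_i\Big)^2
\qquad\mbox{for all } x\in\R^V.
\end{equation}
\end{lemma}
\begin{proof}
The eigenvalues of $J-2M$ are $n-2d$ and $-2\lambda_2,\dots,-2\lambda_n$, and
all of them are at least $-2\lambda$. Negate the rows and the columns indexed
by $U$. This preserves the spectrum, and exchanges edges with non-edges between
$U$ and $V\setminus U$, so the resulting matrix is $J-2A$. Hence
$x^t(J-2A)x\geq-2\lambda\|x\|^2$, which is (\ref{ineq}).
\end{proof}

\begin{lemma}[\cite{KST}]\label{kst}
If a graph $H$ on $n$ vertices has no subgraph $K_{s,s}$, then
$e(H)\leq n^{2-1/s}+\half sn$.
\end{lemma}
\begin{proof}
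Let $h_u$ be the degree of $u$. Any $s$ vertices have fewer than $s$ common
neighbors, so $\sum_u\binom{h_u}{s}\leq s\binom{n}{s}$. Multiplying by $s!$
gives $\sum_u\max(h_u-s,0)^s\leq sn^s$. By convexity, the average degree is at
most $s+(sn^{s-1})^{1/s}\leq s+2n^{1-1/s}$.
\end{proof}

\begin{proof}[ (Theorem \ref{main})]
The vertex $v$ has the same neighbors in $G$ and in $K_{\Gamma(v)}$, so it is
isolated in $H=H_{\Gamma(v)}$. Suppose that $H$ contains a $K_{s,s}$. Let $x$
equal $1$ on the $2s$ vertices of this subgraph, $-2\lambda$ at $v$, and $0$
elsewhere. Since $v$ is isolated, $x^tAx\geq 2s^2$, and (\ref{ineq}) gives
\[ 2s^2\leq\lambda(2s+4\lambda^2)+\half(2s-2\lambda)^2
      =2s^2-2\lambda(s-2\lambda^2-\lambda). \]
This contradicts $s>2\lambda^2+\lambda$. So $H$ contains no $K_{s,s}$, and
Lemma \ref{kst} gives the bound. When $d=n/2$, both sides of $K_{\Gamma(v)}$
have size $n/2$.
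\end{proof}

\subsection{$\delta n$-regular graphs}
Bilu and Linial pass to degrees below $n/2$ through an auxiliary graph on $2n$
vertices. Theorem \ref{main} already includes these degrees, so their finiteness
result follows by counting edges.

\begin{corollary}\label{finite}
Fix $0<\delta<\half$ and $\lambda>0$. The order of a $\delta n$-regular graph
with $\lambda_2\leq\lambda$ is bounded in terms of $\delta$ and $\lambda$.
\end{corollary}
\begin{proof}
We have $\delta(\half-\delta)n^2=e(K_{\Gamma(v)})-e(G)\leq e(H_{\Gamma(v)})=o(n^2)$.
\end{proof}

\begin{note}
Sharper forms of the corollary are known. See Yang and Koolen \cite{YK} for
fixed $\lambda$, and \cite{Balla,BRST} for the bound $\lambda_2=\Omega(n^{1/3})$.
\end{note}

\subsection{A linear number of modifications}
It is asked at the end of \cite{BL} whether the conclusion of the theorem can be
strengthened, the known examples being only $O(n)$ edges away from a complete
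bipartite graph. A bound of $O(n)$ can be read off from the results on
equiangular lines quoted above. Here we derive it from Theorem \ref{main} by
applying (\ref{ineq}) to stars. The same star obstruction appears in section 5
of \cite{JTYZZ}.

\begin{theorem}\label{linear}
Suppose that $d\leq n/2$, $\lambda_2\leq\lambda$, and $n$ is large enough in
terms of $\lambda$. Then some $H_U$ has maximal degree at most $\lambda^2$.
If $d=n/2$, then $G$ differs from a copy of $K_{n/2,n/2}$ in at most
$\frac32\lambda^2n$ edges.
\end{theorem}
\begin{proof}
Choose $U$ so that $H=H_U$ has as few edges as possible, and let $h_u$ denote
the degrees in $H$. Moving $u$ to the other side replaces $h_u$ by $n-1-h_u$,
so $h_u\leq n/2$ for all $u$. By Theorem \ref{main}, $2e(H)\leq\eta^2n^2$ for
some positive $\eta=o(1)$. Call $w$ {\em light} if $h_w\leq\eta n$. At most
$\eta n$ vertices are not light.

Let $W$ be a set of $k$ neighbors of a vertex $u$ in $H$, and let $a>0$. Let $y$
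equal $a$ at $u$, $1$ on $W$, and $0$ elsewhere, and put $x=y-c\vec 1$ with
$c=(a+k)/n$. Then $\sum_i x_i=0$, $\|x\|^2\leq a^2+k$, and
$x^tAx\geq y^tAy-2c\,y^tA\vec 1$. Since $y^tAy\geq 2ak$, inequality
(\ref{ineq}) gives
\begin{equation}\label{star}
2ak\leq\lambda(a^2+k)+\frac{2(a+k)}{n}\Big(ah_u+\sum_{w\in W}h_w\Big).
\end{equation}

First take $a=2\lambda$ and a fixed integer $k>4\lambda(\lambda+1)$. If all
vertices of $W$ are light, then (\ref{star}) and $h_u\leq n/2$ give
$\lambda k\leq4\lambda^2(\lambda+1)+o(1)$, which fails for large $n$. So every
vertex has fewer than $k$ light neighbors, and all degrees are at most
$k+\eta n=o(n)$.

Now take $k=\lfloor\lambda^2\rfloor+1$ and $a=\sqrt k$. As all degrees are
$o(n)$, (\ref{star}) gives $\sqrt k\leq\lambda+o(1)$, which again fails for large
$n$. So no vertex has $k$ neighbors in $H$, which is the first claim.

Finally, let $d=n/2$. Comparing the degrees of a vertex in $G$ and in $K_U$
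shows that $|U|$ is within $\lambda^2$ of $n/2$. It takes at most
$\half\lambda^2n$ modifications to reach $K_U$, and at most $\lambda^2n$ more to
balance its sides.
\end{proof}

\section{Sphericity}\label{sphericity}
The {\em sphericity} $\Sph(G)$, introduced by Maehara \cite{Maehara}, is the
least $k$ for which the vertices can be mapped to points
$v_1,\dots,v_n\in\R^k$ so that distinct $i,j$ are adjacent exactly when
$\|v_i-v_j\|<1$. For a $d$-regular graph of diameter $D$ with
$\lambda_2\geq d-n/2$, it is shown in \cite{BL} that
$\Sph(G)=\Omega\big(\frac{d-\lambda_2}{D^2(\lambda_2+O(1))}\big)$.

\begin{theorem}\label{sph}
If $G$ is $d$-regular and $\lambda_2\geq d-n/2$, then
\[ \Sph(G)\geq\frac{d-\lambda_2}{\lambda_2+1}-2. \]
\end{theorem}

\begin{note}
The hypothesis excludes complete graphs, so $\lambda_2\geq0$ and
$\Sph(G)\geq1$. Hence $\Sph(G)\geq\frac{d-\lambda_2}{3(\lambda_2+1)}$, which
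contains the bound of \cite{BL}.
\end{note}

The matrix used below, and the estimate for the absolute sum of its entries,
come from \cite{BL}, where the estimate is found through a dual semidefinite
program. The diameter enters there when absolute values are exchanged for
squares. We avoid this step by using a rank inequality of Fan and Hoffman.

\begin{lemma}[\cite{FH}]\label{rank}
If $B$ is a real $n\times n$ matrix with ones on the diagonal, then
$\rank B\geq n^2/\sum_{i,j}|B_{ij}|$.
\end{lemma}
\begin{proof}
Let $r_i=\sum_j|B_{ij}|$, and obtain $C$ by dividing the $i$th row of $B$ by
$r_i$. Every eigenvalue of $C$ has modulus at most $1$, and at most $\rank B$
of them, with multiplicity, are nonzero. So
$\rank B\geq\tr C=\sum_i1/r_i\geq n^2/\sum_ir_i$.
\end{proof}

\begin{proof}[ (Theorem \ref{sph})]
Let $g=d-\lambda_2$, so that $g\leq n/2$. We may assume that $g>0$. Given an
embedding in $\R^k$, put
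\[ B_{ij}=1-\|v_i-v_j\|^2=(1-\|v_i\|^2)-\|v_j\|^2+2\langle v_i,v_j\rangle. \]
Then $\rank B\leq k+2$. Let $P=\sum_{i,j}M_{ij}B_{ij}\geq0$ and
$Q=\sum_{i,j}B_{ij}$. The eigenvalues of $dI-M$ on $\vec 1^{\,\perp}$ are at
least $g$. Applying this to each coordinate of the embedding gives
\[ nd-P=\sum_{i,j}M_{ij}\|v_i-v_j\|^2\geq\frac gn\sum_{i,j}\|v_i-v_j\|^2
       =\frac gn(n^2-Q), \]
that is, $\frac ngP-Q\leq n^2\lambda_2/g$. The positive entries of $B$ are those
on the diagonal and on the edges, and they sum to $n+P$. Using $2\leq n/g$, we get
\[ \sum_{i,j}|B_{ij}|=2(n+P)-Q\leq\frac{n^2}{g}+\frac ngP-Q
   \leq\frac{n^2(\lambda_2+1)}{g}. \]
By Lemma \ref{rank}, $k+2\geq g/(\lambda_2+1)$.
\end{proof}

\section{Conclusion and Open Problems}
The proof of Theorem \ref{main} uses regularity only to know that the
eigenvalues of $J-2M$ are bounded below. This fails when $d$ is substantially
larger than $n/2$, where Tur\'an graphs with more parts appear. Is there an
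equally short argument for bounded $\lambda_2$ in that range?

The estimate in Theorem \ref{main} remains $o(n^2)$ as long as
$\lambda=o(\sqrt{\log n})$, while the conclusion is known to hold for
$\lambda=o(n^{1/4})$. Can excluding small subgraphs be made to reach a power
of $n$?

For the Paley graph, Theorem \ref{sph} gives sphericity $\Omega(\sqrt n)$, the
same order as in \cite{BL}. It does not settle the conjecture made there that
this sphericity is linear.

\end{document}
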